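\documentclass[a4paper,12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\jac}[2]{\left(\frac{#1}{#2}\right)}
\DeclareMathOperator{\Res}{Res}

\begin{document}

\begin{center}
\LARGE The values of higher-dimensional Dedekind sums.
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\tableofcontents

\section{Introduction}

Let $n=2h$ be a positive even integer. Given an integer $p\geq1$ and
integers $a_0,\dots,a_{n-1}$ prime to $p$, Zagier's higher-dimensional
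Dedekind sum \cite{Za} is the rational number
\[
\delta(p;a_0,\dots,a_{n-1})=\frac{(-1)^h}{p}\sum_{k=1}^{p-1}
\cot\frac{\pi ka_0}{p}\cdots\cot\frac{\pi ka_{n-1}}{p}.
\]
Up to a sign convention, it is the eta invariant of the signature
operator on the round lens space of dimension $2n-1$ with these
parameters \cite[Prop.~2.12]{APS}.

In this article we determine, for every even $n\geq4$, which rational
numbers are values of $\delta$.

\smallskip

We first recall what is known for $n=2$. Here $\delta(p;1,a)=-4s(a,p)$,
where $s$ is the classical Dedekind sum. Rademacher and Grosswald
\cite[p.~28]{RG} raised the problem of finding its values. Hickerson
\cite{Hi} proved that they are dense in $\R$. The only integer value of
$12s$ is $0$. Girstmair \cite{Gi1} conjectured that a reduced fraction
$f/q$ with $q\geq2$ is a value of $12s$ exactly when
\[
3\mid fq,\qquad f\equiv q-1 \bmod 4\ \text{ if $q$ is odd},\qquad
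8\mid f\ \text{ if $q$ is an odd square}.
\]
He proved that these conditions are necessary, and in \cite{Gi2} that
every value is taken infinitely often. Kural \cite{Ku} proved the
conjecture for even $q$ and for some squares. L\"ageler \cite{La} has
recently proved it in general, using the multiplier of an eta quotient.

For $n\geq4$, Zagier \cite{Za} established the reciprocity law and
bounded the denominators. Chae, Jun and Lee \cite{CJL} obtained
equidistribution results for the fractional parts of suitable multiples.
These results do not control the integer part. To our knowledge, even the
density of the values in $\R$ was not known for any $n\geq4$.

\smallskip

Our main result, Theorem~\ref{main}, is as follows. For each even
$n\geq4$ there is a finite set $\mathcal E_n$ of odd prime powers such
that
\begin{quote}\itshape
a reduced fraction $f/q$ is a value of $\delta$ if and only if $fq$ is
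even and no element of $\mathcal E_n$ divides $q$ exactly.
\end{quote}
Here $\ell^j$ divides $q$ exactly if $\ell^j\mid q$ and
$\ell^{j+1}\nmid q$. Every $\ell^j\in\mathcal E_n$ satisfies
$j(\ell-1)\leq n$, and Proposition~\ref{exc} determines $\mathcal E_n$ by
a finite test. For instance
\[
\mathcal E_4=\{3,9,5\},\qquad \mathcal E_6=\{3,9,27,7\}.
\]
Each value is taken for infinitely many $p$. It follows that the eta
invariants of lens spaces are dense in $\R$ in each dimension
$4h-1\geq7$, and that they include all even integers.

\smallskip

The necessity of the conditions is proved in Section~\ref{local}. For
sufficiency, congruences allow us to reach a given fraction modulo $8\Z$.
The main task is then to change a value by an arbitrary multiple of $8$.

Section~\ref{prog} does this with the weights $(1,t,\dots,t^{n-1})$
modulo $t^n+1$, whose Dedekind sum vanishes by symmetry. We combine them
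with weights modulo an auxiliary prime, chosen so that the resulting sum
grows linearly in $t$. Theorem~\ref{add} shows that the increments coming
from several auxiliary primes add up. We then find auxiliary primes for
which the greatest common divisor of the increments divides $8$. The
proof is completed in Section~\ref{values}.

For $n=2$, the arithmetic progressions of values attached to the moduli
$q(t^2+1)$ are due to Girstmair \cite{Gi1}. Greatest common divisors of
such increments appear in \cite{Ku} and \cite{La}, and the latter also
uses a Jacobi symbol to change a value by $4$ modulo $8$. We use these
three ideas. The three-term relation and the homomorphisms on subgroups
of $SL_2(\Z)$ that underlie them are replaced here by
Proposition~\ref{avg} and Theorem~\ref{add}.

\section{Local properties of Zagier's sums.}\label{local}

From now on $n=2h\geq4$, and coordinates are indexed by $0,\dots,n-1$.
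We recall the reciprocity law and study the polynomial that occurs in it.
We then deduce the congruences satisfied by the values of $\delta$.

\subsection{Lens groups and the reciprocity law.}

We write $v_\ell$ for the $\ell$-adic valuation and $\one=(1,\dots,1)$.
Put
\[
c(z)=\frac{e^{2\pi\ii z}+1}{e^{2\pi\ii z}-1}=-\ii\cot\pi z,\qquad
F(\theta)=\prod_{j=0}^{n-1}c(\theta_j).
\]
The function $c$ is odd, has residue $1/\pi\ii$ at $0$, tends to $\mp1$
as $z\to\pm\ii\infty$, and satisfies $c'=\pi\ii(1-c^2)$. We shall use the
elementary identities
\begin{gather}
c(x)c(y)+c(y)c(z)+c(z)c(x)=-1\quad\text{if }x+y+z=0,\label{three}\\
\sum_{k=1}^{N-1}\bigl(c(k/N)^2-1\bigr)=-\frac{N^2-1}{3}.\label{csc}
\end{gather}

\begin{defi}
A \emph{lens group} is a subgroup $G=\langle a/p\rangle$ of $(\Q/\Z)^n$,
where all the $a_j$ are prime to $p$. We set
\[
\delta(G)=\frac1{|G|}\sum_{g\in G,\ g\neq0}F(g)=\delta(p;a).
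\]
\end{defi}

A nonzero element of a lens group has no zero coordinate. A sum of lens
groups of pairwise coprime orders is a lens group. The trivial group has
$\delta=0$.

Let $\varphi(z)=z\coth z$. Denote by $L(a)$ the coefficient of $z^n$ in
$\prod_j\varphi(a_jz)$, and by $L(p,a)$ the coefficient of $z^n$ in
$\varphi(pz)\prod_j\varphi(a_jz)$. These polynomials are symmetric, even
in each variable and homogeneous of degree $n$, and $L(0,a)=L(a)$.

\begin{theo}[Zagier \cite{Za}]\label{rec}
If $p,a_0,\dots,a_{n-1}$ are pairwise coprime positive integers, then
\[
\delta(p;a)+\sum_{j=0}^{n-1}\delta\bigl(a_j;\,p,(a_i)_{i\neq j}\bigr)
=1-\frac{L(p,a)}{p\,a_0\cdots a_{n-1}}.
\]
\end{theo}

By Dirichlet's theorem the $a_j$ can always be replaced by distinct
primes in the same classes modulo $p$, so the law applies to every lens
group. Taking $a=\one$ gives
\begin{equation}\label{ones}
\delta(p;\one)=1-L(p,\one)/p.
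\end{equation}

\subsection{The polynomial $L$.}

Fix a root of unity $\zeta$ of order $2^{v_2(n)+1}$. Then $\zeta^n=-1$
and $\zeta\neq-1$. Put $b^*=(1,\zeta,\dots,\zeta^{n-1})$.

\begin{lem}\label{poly}~
\begin{enumerate}
\item The coefficients of $L(p,a)$ lie in $\Z_2$. For an odd prime
$\ell$, their valuations are at least $-\lfloor n/(\ell-1)\rfloor$.
\item If $p\in2\Z_2$ and all $a_j\in\Z_2^\times$, then
$L(p,a)\equiv2\bmod4$.
\item The polynomial $L(b)$ is irreducible over $\C$, and each $b_j^n$
occurs in it.
\item We have $L(b^*)=0$, and there is $D\neq0$ such that
$\frac{\partial L}{\partial b_j}(b^*)=(-\zeta)^{-j}D$ for all $j$.
\end{enumerate}
\end{lem}

\begin{proof}
1. For even $k>0$, the coefficient of $z^k$ in $\varphi$ is
$2^kB_k/k!$. It lies in $\Z_2$ because $v_2(B_k)=-1$ and
$v_2(k!)\leq k-1$. For odd $\ell$, the series $1+\sum_{k\geq1}u_kz^k$
with $v_\ell(u_k)\geq-k/(\ell-1)$ form a multiplicative group. This group
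contains $\cosh z$ and $(\sinh z)/z$, hence $\varphi$.

2. Since $\delta(2;\one)=0$, formula \eqref{ones} gives $L(2,\one)=2$.
Now use $p^2\equiv2^2$ and $a_j^2\equiv1\bmod4$.

3. The coefficient of $b_j^n$ is $2^nB_n/n!\neq0$. Write
\[
\frac{z\varphi'(z)}{\varphi(z)}=1-\frac{2z}{\sinh2z}
=\sum_{r\geq1}\lambda_rz^{2r}.
\]
Each $\lambda_r$ is a nonzero multiple of $B_{2r}$. If $L_i(b)$ is the
coefficient of $z^{2i}$ in $\prod_j\varphi(b_jz)$, then
\[
\frac{\partial L}{\partial b_j}
=\sum_{r=1}^h\lambda_rL_{h-r}(b)\,b_j^{2r-1},\qquad L_0=1.
\]
At a point where all partial derivatives vanish, the $b_j$ are therefore
roots of one odd polynomial of degree $2h-1$. Up to sign they take at
most $h-1$ nonzero values. So the set of such points has dimension at
most $h-1$. If $L$ were a product of two nonconstant factors, this set
would contain their common zeros, which have dimension at least
$n-2>h-1$.

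4. The vector $\zeta b^*=(\zeta,\dots,\zeta^{n-1},-1)$ is a signed cyclic
shift of $b^*$. Hence $L(b^*)=L(\zeta b^*)=-L(b^*)$. In the same way, the
numbers $D_j=\zeta^j\frac{\partial L}{\partial b_j}(b^*)$ satisfy
$D_{j+1}=-D_j$. It remains to show that $D=D_0$ is nonzero.

Write $\varphi(z)=1+\psi(y)$ with $y=z^2$. The equation
$z\varphi'=\varphi-\varphi^2+z^2$ reads $2y\psi'=y-\psi-\psi^2$. In
$\F_2[[y]]$ this gives $y=\psi(1+\psi)$ and $\psi'=1$. Now $D$ is the
coefficient of $z^n$ in $2y\psi'\prod_{j\geq1}\varphi(\zeta^jz)$. In the
residue field of $\Z_2[\zeta]$, where $\zeta=1$, the number $D/2$ thus
reduces to
\[
\Res\frac{(1+\psi)^{2h-1}\,dy}{y^h}
=\Res\frac{(1+\psi)^{h-1}\,d\psi}{\psi^h}=1.\qedhere
\]
\end{proof}

\subsection{Congruences and exceptional denominators.}

For $G=\langle a/p\rangle$, let $p'$ be the odd part of $p$ and let
\[
\chi(G)=\jac{a_0\cdots a_{n-1}}{p'}
\]
be the Jacobi symbol. As $n$ is even, it does not depend on the
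generator.

\begin{lem}\label{cong}
Let $G=\langle a/p\rangle$ be a lens group.
\begin{enumerate}
\item Let $\ell$ be a prime, $G_\ell$ the $\ell$-primary part of $G$, and
$u=p/|G_\ell|$. Then $\delta(G)\equiv\delta(G_\ell)/u\bmod\Z_\ell$.
\item If $p>n+1$ is prime and $L(a)\equiv0\bmod p$, then
$\delta(G)\in\Z$.
\item If $p$ is odd, then $\delta(G)\in2\Z_2$. If $p\equiv1\bmod8$, then
$\delta(G)\equiv2-2\chi(G)\bmod8\Z_2$.
\item If $v=v_2(p)\geq1$ and $G_2=\langle\one/2^v\rangle$, then
\[
\delta(G)\equiv1-\frac{L(p,\one)}p+2-2\chi(G)\mod 8\Z_2.
\]
\end{enumerate}
\end{lem}

\begin{proof}
1. Let $\kappa\in G$ be nonzero and of order prime to $\ell$, and put
$\xi_j=e^{2\pi\ii\kappa_j}$ and $|G_\ell|=\ell^v$. In the ring
$\Z_{(\ell)}[\mu_u][X]/(X^{\ell^v}-1)$, the element $\xi_jX^{a_j}-1$
divides the unit $\xi_j^{\ell^v}-1$. The average of $F(\kappa+g)$ over
$g\in G_\ell$ is the coefficient of $X^0$ in the element
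$\prod_j(\xi_jX^{a_j}+1)/(\xi_jX^{a_j}-1)$ of this ring. It is therefore
integral at $\ell$. Summing over $\kappa$ gives the assertion. In
particular $\delta(G)\in\Z_\ell$ when $\ell\nmid p$.

2. Only integrality at $p$ is in question. It follows from
Theorem~\ref{rec}, part~1 and Lemma~\ref{poly}.1.

3. We have $c(ka_j/p)=1+2y_j$ with $y_j$ integral at $2$. The terms $k$
and $p-k$ of the sum are equal, which gives the first assertion. Suppose
$p\equiv1\bmod8$. Modulo $8$ we have
\[
\prod_j(1+2y_j)\equiv1+2\sum_jy_j+4\sum_{i<j}y_iy_j.
\]
Sum over $k$, using $\sum_kc(ka_j/p)=0$ and $p-1\equiv0$. This gives
\[
p\,\delta(G)\equiv\sum_{i<j}\sum_{k=1}^{p-1}c(ka_i/p)\,c(ka_j/p)
=-\sum_{i<j}4p\,s(a_i^{-1}a_j,p).
\]
For odd $p$, Dedekind's congruence \cite[p.~34]{RG} states that
$12p\,s(a,p)\equiv p+1-2\jac ap\bmod8$. So the pair $(i,j)$ contributes
$2-2\jac{a_ia_j}p$. We conclude because $\epsilon\mapsto2-2\epsilon$ is a
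homomorphism from $\{\pm1\}$ to $\Z/8\Z$ and $n-1$ is odd.

4. Choose the $a_j$ to be distinct primes congruent to $1$ modulo a high
power of $2$. The right side in Theorem~\ref{rec} is then congruent to
$1-L(p,\one)/p$ modulo $8\Z_2$. By part~3, the sum over $j$ is congruent
to $2-2\epsilon$, where
\[
\epsilon=\prod_j\jac p{a_j}\prod_{i\neq j}\jac{a_i}{a_j}.
\]
Quadratic reciprocity gives $\epsilon=\chi(G)$.
\end{proof}

\begin{defi}
Let $\ell$ be an odd prime and $j\geq1$. The power $\ell^j$ is
\emph{exceptional} if it is not the reduced denominator of $\delta(G)$
for any lens group $G$ of $\ell$-power order. We denote by $\mathcal E_n$
the set of exceptional prime powers.
\end{defi}

\begin{prop}\label{nec}
If $\delta(G)=f/q$ in lowest terms, then $fq$ is even and no element of
$\mathcal E_n$ divides $q$ exactly.
\end{prop}

\begin{proof}
The second assertion follows from Lemma~\ref{cong}.1. The first says that
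$v_2(\delta(G))\neq0$. For odd $p=|G|$ this is Lemma~\ref{cong}.3. For
even $p$, Theorem~\ref{rec} and Lemmas~\ref{poly}.2 and~\ref{cong}.3 give
$\delta(G)\equiv1-2u/p\bmod2\Z_2$ with $u\in\Z_2^\times$. The valuation
is positive if $v_2(p)=1$, and negative otherwise.
\end{proof}

The next proposition shows that $\mathcal E_n$ is finite and tells how to
find it.

\begin{prop}\label{exc}
Let $\ell$ be an odd prime and $E=\lfloor n/(\ell-1)\rfloor$.
\begin{enumerate}
\item If $j>E$, then $\ell^j$ is not exceptional.
\item Let $1\leq j\leq E$. Then $\ell^j$ is not exceptional if and only
if it is the denominator of some $\delta(\ell^v;a)$ with $v<E$, or some
$a\in(\Z_\ell^\times)^n$ satisfies $v_\ell(L(a))\geq E-j$. The last
inequality depends only on $a$ modulo $\ell^{2E}$.
\item If $\ell-1$ divides $n$, then $\ell,\dots,\ell^E$ are all
exceptional.
\item If $v_2(\ell-1)>v_2(n)$, then no power of $\ell$ is exceptional.
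\end{enumerate}
\end{prop}

\begin{proof}
By Lemma~\ref{poly}.1, for $a\in\Z_\ell^n$ we have
\begin{equation}\label{tail}
v_\ell\bigl(L(\ell^v,a)-L(a)\bigr)\geq2v-E.
\end{equation}

1. By Lemma~\ref{poly}.2, $L(\one)\neq0$. Put
$v=j+v_\ell(L(\one))\geq1$. Then \eqref{ones} and \eqref{tail} show that
$\delta(\ell^v;\one)$ has valuation $-j$.

2. Let $v\geq E$. Approximate $a\in(\Z_\ell^\times)^n$ by distinct
primes. Then Theorem~\ref{rec} and \eqref{tail} give
\[
\delta(\ell^v;a)\equiv-\frac{L(a)}{\ell^va_0\cdots a_{n-1}}\mod\Z_\ell.
\]
If the denominator is $\ell^j$, then $v_\ell(L(a))=v-j\geq E-j$.
Conversely, suppose $v_\ell(L(a))\geq E-j$. After a small change of $a$
we may assume $L(a)\neq0$, and we take $v=j+v_\ell(L(a))$. The last
assertion follows from Lemma~\ref{poly}.1.

3. Let $G=\langle a/\ell^v\rangle$ with $v\geq1$, and put
$\varpi=e^{2\pi\ii/\ell}-1$. For $\ell\nmid k$ we have
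$k^n\equiv1\bmod\ell$, so
\[
\varpi^nF(ka/\ell)\equiv\frac{2^n}{a_0\cdots a_{n-1}}\mod\varpi.
\]
The sum of $F$ over the $\ell-1$ elements of order $\ell$ therefore has
valuation $-E$. At an element of order $\ell^i$ with $i\geq2$, the
valuation of $F$ is $-E/\ell^{i-1}>-E$. Hence
$v_\ell(\delta(G))=-E-v$.

4. In this case $\zeta\in\Z_\ell$, and part~2 applies with $a=b^*$.
\end{proof}

\section{Arithmetic progressions of values.}\label{prog}

We now construct families of lens groups on which $\delta$ is an affine
function of several integer parameters. The first subsection gives a
formula for certain averages of products of cotangents. The second
derives the families from it, and the third studies their slopes.

\subsection{Averages over the groups $C(t)$.}

Let $t$ be a nonzero integer of sign $\varepsilon$, and put $m=t^n+1$.
Define the lens group
\[
C(t)=\bigl\langle(1,t,\dots,t^{n-1})/m\bigr\rangle.
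\]
Multiplication by $t$ acts on it by
$(x_0,\dots,x_{n-1})\mapsto(x_1,\dots,x_{n-1},-x_0)$, which changes the
sign of $F$. Consequently
\begin{equation}\label{zero}
\delta(G)=0\quad\text{for every subgroup $G$ of $C(t)$.}
\end{equation}

For a meromorphic function $H$ on $(\C/\Z)^n$, put
\[
T_tH(\theta)=\frac1m\sum_{x\in C(t)}H(\theta+x).
\]
For $J\subset\{0,\dots,n-1\}$, put
$F_J(\theta)=\prod_{j\in J}c(\theta_j)$. We extend the coordinates of any
vector to negative indices by the rule $\theta_{j-n}=-\theta_j$, and set
\[
X_{j,e}=c(\theta_j-t^e\theta_{j-e})\qquad(0\leq j<n,\ 1\leq e\leq n).
\]

\begin{prop}\label{avg}~
\begin{enumerate}
\item The function $T_tF_J$ is a linear combination of products
$\prod_{j\in J'}X_{j,e_j}$ with $J'\subset J$. The coefficients are
integers that depend only on $J$ and $\varepsilon$.
\item For $F$ itself this expression has the form
\begin{equation}\label{split}
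T_tF=X_{n-1,n-1}\,(X_{0,n}-X_{0,1})\prod_{j=1}^{n-2}X_{j,j}+P,
\end{equation}
where $P$ does not involve $X_{n-1,n-1}$.
\item If $t\theta=0$ and no coordinate of $\theta$ is zero, then
$T_tF(\theta)=F(\theta)$.
\end{enumerate}
\end{prop}

\begin{proof}
We use the residue theorem, as in the usual proofs of reciprocity laws.
Write $c_\alpha(x)=c(x+\alpha)$. Let $f_j=c_{\theta_j}$ for $j\in J$ and
$f_j=1$ otherwise. For a function $f$ on $\C/\Z$, put
\[
\mathcal Lf(y)=\frac1t\sum_{tx=y}f(x).
\]
The multiplication formula for the cotangent and \eqref{three} give
\begin{equation}\label{rule}
\mathcal L1=\varepsilon,\qquad\mathcal Lc_\alpha=c_{t\alpha},\qquad
\mathcal L(c_{\theta_i}c_\alpha)
=\varepsilon+c(\theta_i-\alpha)\,(c_{t\alpha}-c_{t\theta_i}).
\end{equation}

For generic $\theta$, the function $c(mx)\prod_if_i(t^ix)$ has only
simple poles on the cylinder $\C/\Z$. The sum of its residues, multiplied
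by $\pi\ii$, is the mean $\omega$ of the two limits of
$\prod_if_i(t^ix)$ at $\pm\ii\infty$. This is an integer depending only
on $J$ and $\varepsilon$.

The poles of $c(mx)$ contribute $T_tF_J(\theta)$. The other poles are the
points with $t^jx=-\theta_j$ for some $j\in J$. At such a point we have
$t^ix=-t^{i-j}\theta_j$ for $i>j$, and $mx=x-t^{n-j}\theta_j$. Hence
\begin{equation}\label{resid}
T_tF_J(\theta)=\omega-\sum_{j\in J}R_j,\qquad
R_j=\beta_{j,j}(-\theta_j)\prod_{i\in J,\ i>j}X_{i,i-j},
\end{equation}
where
\[
\beta_{j,0}=c_{-t^{n-j}\theta_j},\qquad
\beta_{j,i+1}=\mathcal L(f_i\,\beta_{j,i})\quad(0\leq i<j).
\]
This is an identity of meromorphic functions of $\theta$.

1. By \eqref{rule} and induction on $i$, the function $\beta_{j,i}$ is a
combination of $1$ and of functions $c_\alpha$ with
$\alpha=t^e\theta_{i-e}$ and $1\leq e\leq n-j+i$. The passage from $i$ to
$i+1$ introduces at most one factor $X_{i,e}$ in each term, and none if
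$i\notin J$. Evaluation of $\beta_{j,j}$ at $-\theta_j$ introduces at
most one factor $-X_{j,e}$. This proves the assertion.

2. The factor $X_{n-1,n-1}=c(\theta_{n-1}-t^{n-1}\theta_0)$ can occur
only in $R_0$ and $R_{n-1}$. We have
$R_0=-X_{0,n}\prod_{j=1}^{n-1}X_{j,j}$. In $R_{n-1}$ it comes from the
term $c_{t^{n-1}\theta_0}$ of $\beta_{n-1,n-1}$. By \eqref{rule}, the
coefficient of $c_{t\theta_0}$ in $\beta_{n-1,1}$ is $-X_{0,1}$. For
$1\leq i\leq n-2$, the passage from $c_{t^i\theta_0}$ to
$c_{t^{i+1}\theta_0}$ multiplies this coefficient by $X_{i,i}$. The
contribution to $R_{n-1}$ is thus $X_{0,1}\prod_{j=1}^{n-1}X_{j,j}$, and
\eqref{split} follows.

3. Here all $X_{j,e}=c(\theta_j)$ are finite, so we may specialize
\eqref{resid}. By \eqref{rule}, $\beta_{j,i}=\varepsilon^{i/2}c$ for even
$i$, and $\beta_{j,i}=\varepsilon^{(i+1)/2}$ for odd $i$. So
$R_0=-F(\theta)$, $R_{n-1}=\varepsilon^h$, and $R_j+R_{j+1}=0$ for odd
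$j<n-1$. Finally $\omega=\varepsilon^{n(n-1)/2}=\varepsilon^h$.
\end{proof}

\subsection{Resonances and their steps.}

Fix a torsion point $\theta$ and the sign of $t$. As long as all the
$X_{j,e}$ are finite, $T_tF(\theta)$ is periodic in $t$. A pole of
$X_{n-1,n-1}$ alone produces a term linear in $t$. This leads to the
following definition.

\begin{defi}\label{reso}
A \emph{resonance} is a triple $(N,\tau,b)$, where $N>n+1$ is prime,
$\tau\in\F_N^\times$ and $b\in(\F_N^\times)^n$, such that
\begin{itemize}
\item[a)] $L(b)=0$;
\item[b)] for $0\leq j<n$ and $1\leq e\leq n$, the equality
$b_j=\tau^eb_{j-e}$ holds if and only if $(j,e)=(n-1,n-1)$.
\end{itemize}
Put $w_0=(1+\tau^n)b_0$ and $w_j=b_j-\tau^jb_0$ for $1\leq j\leq n-2$.
These are nonzero by b). The \emph{step} of the resonance is
\[
S=\sum_{k=1}^{N-1}\bigl(c(kw_0/N)^2-1\bigr)\prod_{j=1}^{n-2}c(kw_j/N).
\]
\end{defi}

The step is an integer. Indeed it is rational, it is integral away from
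$N$, and $v_N(S)\geq-n/(N-1)>-1$.

Fix resonances $(N_i,\tau_i,b^{(i)})$, $1\leq i\leq r$, with distinct
primes $N_i$ and with steps $S_i$. Put $M=N_1\cdots N_r$ and
$B_i=\langle b^{(i)}/N_i\rangle$. Fix also signs $\varepsilon_i$ and a
lens group $A_0$ of order prime to $M$. Let $k_1,\dots,k_r$ be integers
such that
\begin{equation}\label{param}
\varepsilon_ik_i>0,\qquad k_i\,|A_0|\,M/N_i\equiv\tau_i\bmod N_i.
\end{equation}
Define recursively
\begin{equation}\label{tower}
t_i=k_i\,|A_{i-1}|\,N_{i+1}\cdots N_r,\qquad
A_i=A_{i-1}\oplus B_i\oplus C(t_i).
\end{equation}
By induction, $N_j\mid t_i$ for $j\neq i$, and
$t_i\equiv\tau_i\bmod N_i$. In particular $t_i$ modulo $M$ does not
depend on $k_1,\dots,k_r$. Moreover $t_i^n+1$ is prime to $M|A_{i-1}|$.
So $A_i$ is a lens group, of order prime to $N_{i+1}\cdots N_r$.

\begin{theo}\label{add}
There is a number $\gamma$, independent of the integers $k_i$ satisfying
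\eqref{param}, such that
\[
\delta(A_r)=\gamma+\sum_{i=1}^r\frac{k_i}{N_i}\,S_i.
\]
\end{theo}

\begin{proof}
In this proof, \emph{fixed} means independent of $k_1,\dots,k_r$. We
write $\langle H\rangle_A$ for the average of $H$ over a finite group
$A$. Let $\mathcal F_i$ be the space spanned by the functions
$\prod_{j\in J}c(\theta_j+\nu_j)$, where each $\nu_j\in M^{-1}\Z/\Z$ has
order divisible by at least one of $N_i,\dots,N_r$. These functions have
no pole on $A_{i-1}$.

\smallskip

We first show that $\langle H\rangle_{A_i}$ is fixed for each fixed
$H\in\mathcal F_{i+1}$, $0\leq i<r$. This is clear for $i=0$. Let
$i\geq1$ and $H(\theta)=F_J(\theta+\nu)$, with $\nu_j=0$ for $j\notin J$.
Then
\[
\langle H\rangle_{A_i}=\frac1{N_i|A_{i-1}|}
\sum_{\kappa\in B_i}\sum_{g\in A_{i-1}}T_{t_i}F_J(g+\kappa+\nu).
\]
Since $t_ig=0$, at the point $g+\kappa+\nu$ we have
\[
X_{j,e}=c(g_j+\nu'_{j,e}),\qquad
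\nu'_{j,e}=(\kappa+\nu)_j-t_i^e(\kappa+\nu)_{j-e}.
\]
The element $\nu'_{j,e}\in M^{-1}\Z/\Z$ is fixed, and it has the same
components as $\nu_j$ at the primes $N_{i+1},\dots,N_r$. Each product in
Proposition~\ref{avg}.1 has at most one factor for each $j\in J$. Hence
$\langle H\rangle_{A_i}=\langle H'\rangle_{A_{i-1}}$ for a fixed
$H'\in\mathcal F_{i+1}\subset\mathcal F_i$. The claim follows by
induction.

\smallskip

We now compute $\delta(A_i)$. By \eqref{zero}, the nonzero elements of
$C(t_i)$ contribute nothing, so
\[
N_i|A_{i-1}|\,\delta(A_i)=\sum_{(g,\kappa)\neq(0,0)}T_{t_i}F(g+\kappa),
\]
where $g\in A_{i-1}$ and $\kappa\in B_i$. By Proposition~\ref{avg}.3, the
terms with $\kappa=0$ add up to $|A_{i-1}|\,\delta(A_{i-1})$.

Let $\kappa\neq0$. At $g+\kappa$ we have
$X_{j,e}=c(g_j+\kappa_j-\tau_i^e\kappa_{j-e})$. By condition b), the term
$P$ of \eqref{split} equals $H_\kappa(g)$ for a fixed
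$H_\kappa\in\mathcal F_i$. For the first term of \eqref{split} there are
two cases.
\begin{itemize}
\item If $g\neq0$, then $X_{n-1,n-1}=c(g_{n-1})$ is finite. Also
$X_{0,n}$ and $X_{0,1}$ both equal $c(g_0+(1+\tau_i^n)\kappa_0)$. The
term vanishes.
\item If $g=0$, replace $\kappa_{n-1}$ by $\kappa_{n-1}+z$ and let
$z\to0$. This is legitimate because $T_{t_i}F$ and $P$ are regular at
$\kappa$. With $\alpha=(1+\tau_i^n)\kappa_0$ we find
\[
X_{n-1,n-1}(X_{0,n}-X_{0,1})=c(z)\bigl(c(\alpha)-c(\alpha+t_iz)\bigr)
\longrightarrow t_i\bigl(c(\alpha)^2-1\bigr).
\]
Multiplying by $\prod_{j=1}^{n-2}X_{j,j}$ and summing over $\kappa\neq0$
gives $t_iS_i$.
\end{itemize}
We have obtained
\[
\delta(A_i)=\frac{\delta(A_{i-1})}{N_i}
+\frac1{N_i}\sum_{\kappa\neq0}\langle H_\kappa\rangle_{A_{i-1}}
+\frac{k_i}{N_i}\,S_i\,N_{i+1}\cdots N_r.
\]
The middle term is fixed by the first part of the proof. Iterating this
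relation gives the theorem.
\end{proof}

\subsection{The greatest common divisor of the steps.}

It remains to show that resonances exist and that their steps have no
large common factor. We treat the prime $2$ with the irreducibility of
$L$, and the odd primes by deforming its smooth zero $b^*$.

\begin{lem}\label{exist}
For every sufficiently large prime $N$ there is $b\in(\F_N^\times)^n$
with $L(b)=0$. If moreover $\gcd(N-1,n-1)=1$, there is a resonance
$(N,\tau,b)$.
\end{lem}

\begin{proof}
Put $b_0=1$. By Lemma~\ref{poly}.3, the affine hypersurface
$L(1,b_1,\dots,b_{n-1})=0$ is absolutely irreducible. It remains so
modulo all large $N$, and by the Lang--Weil theorem \cite{LW} it has
$N^{n-2}+O(N^{n-5/2})$ points over $\F_N$. Only $O(N^{n-3})$ of them have
a zero coordinate.

If $\gcd(N-1,n-1)=1$, define $\tau$ by $\tau^{n-1}=b_{n-1}$. An equality
$b_j=\tau^eb_{j-e}$ implies
\[
b_j^{n-1}=\pm\,b_{n-1}^e\,b_i^{n-1},\qquad
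i\equiv j-e\bmod n,\quad 0\leq i<n.
\]
These two monomials in $b_1,\dots,b_{n-1}$ are distinct unless
$(j,e)=(n-1,n-1)$. The irreducible factors over $\C$ of a binomial are
variables or binomials, whereas $L(1,b_1,\dots,b_{n-1})$ has at least
three terms. So each unwanted equality holds at only $O(N^{n-3})$ points
of the hypersurface.
\end{proof}

\begin{prop}\label{steps}
For every prime $\ell$ there are resonances with arbitrarily large $N$
whose step satisfies $v_\ell(S)=v_\ell(8)$.
\end{prop}

\begin{proof}
Suppose first that $\ell=2$. Take a large prime $N$ with $N\equiv3\bmod8$
and $N\equiv-1\bmod(n-1)$. Lemma~\ref{exist} provides a resonance. At a
nonzero $N$-torsion point we have $c\equiv1\bmod2$ and $c^2\equiv1\bmod4$.
Grouping the terms $k$ and $N-k$ and using \eqref{csc}, we find
$S\equiv-(N^2-1)/3\equiv8\bmod16$.

\smallskip

Now let $\ell$ be odd. We shall construct several resonances with the
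same $N$, such that the sum of their steps is prime to $\ell$.

\smallskip\noindent
\emph{i) Choice of the ratios $w_j/w_0$.} Let $\mu>n$ be a large integer.
For $1\leq i\leq h-1$, define rational numbers
\[
U_1=\ell^{-\mu},\quad U_i=\ell^{-2i}\ \ (i\geq2),\qquad
V_i=\ell^{1-2i},\qquad W_i=-U_i-V_i.
\]
Let $Y$ be the set of the $3^{h-1}$ vectors $y\in\Q^n$ with
$y_0=y_{n-1}=0$ and
\[
(y_{2i-1},y_{2i})\in\{(U_i,V_i),\ (W_i,V_i),\ (U_i,W_i)\}
\qquad(1\leq i\leq h-1).
\]
For each $y\in Y$ we look for $\tau$ such that $L(b)=0$, where
\begin{equation}\label{bj}
b_j=\tau^j+(1+\tau^n)\,y_j\qquad(0\leq j<n).
\end{equation}

\smallskip\noindent
\emph{ii) Solution in $\Q_\ell(\zeta)$.} Regard $\rho=1/U_1$ as a
parameter, and consider the system in $(\tau,\sigma)$
\begin{equation}\label{system}
1+\tau^n-\rho\sigma=0,\qquad
L\bigl((\tau^j+\sigma\rho y_j)_j\bigr)=0.
\end{equation}
The vector $\rho y$ is an affine function of $\rho$. Let $\mathbf e_j$ be
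the coordinate vectors. According to the choice of $(y_1,y_2)$, the value
of $\rho y$ at $\rho=0$ is $\mathbf e_1$, $-\mathbf e_1$ or
$\mathbf e_1-\mathbf e_2$. At $\rho=0$ take $\tau=\zeta$ and,
respectively,
\[
\sigma=-2\zeta,\qquad\sigma=2\zeta,\qquad\sigma=\zeta^2-\zeta.
\]
In the first two cases, the argument of $L$ is $b^*$ with the sign of
$b_1^*$ changed. In the third it is $b^*$ with $b_1^*$ and $b_2^*$
exchanged. So these are solutions of \eqref{system}.

The Jacobian matrix at such a solution is triangular. By
Lemma~\ref{poly}.4 its diagonal entries are $n\zeta^{n-1}$ and either
$\pm\zeta^{-1}D$ or $(\zeta^{-2}+\zeta^{-1})D$. It is therefore
invertible. For large $\mu$, the $\ell$-adic implicit function theorem
gives a nearby solution in $\Q_\ell(\zeta)$ with $\rho=\ell^\mu$. The
Jacobian is still invertible there, so this solution is isolated, and
$\tau$ is algebraic over $\Q$. For large $\mu$ we also have
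$\tau\equiv\zeta\bmod\ell$, $1+\tau^n\neq0$, and $b_j\neq0$ for all $j$.
We fix one $\mu$ that works for all of $Y$.

\smallskip\noindent
\emph{iii) Verification of condition b).} For $e=n$ we have
$b_j-\tau^nb_{j-n}=(1+\tau^n)b_j\neq0$. For $e<n$, let
$j'\in\{0,\dots,n-1\}$ be congruent to $j-e$ modulo $n$. Then \eqref{bj}
gives
\[
\frac{b_j-\tau^eb_{j-e}}{1+\tau^n}=
\begin{cases}
y_j-\tau^ey_{j'}&\text{if }e\leq j,\\
\tau^j+y_j+\tau^ey_{j'}&\text{if }e>j.
\end{cases}
\]
If $\{j,j'\}=\{0,n-1\}$, this equals $0$ for $(j,e)=(n-1,n-1)$ and $1$
for $(j,e)=(0,1)$. Otherwise at least one of $y_j,y_{j'}$ has negative
valuation, and the expression is nonzero if their valuations differ.

The valuations agree only if $\{j,j'\}=\{2i-1,2i\}$ and
$(y_{2i-1},y_{2i})=(U_i,W_i)$. In that case $W_i/U_i\equiv-1\bmod\ell$.
The expression divided by $U_i$ is then congruent modulo $\ell$ to
$-(1+\zeta)$ if $e=1$, and to $1+\zeta^{-1}$ if $e=n-1$. These are units
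at $\ell$, since the order of $\zeta$ is a power of $2$ and is at least
$4$.

\smallskip\noindent
\emph{iv) Reduction modulo $N$.} Let $\mathbb K\subset\Q_\ell(\zeta)$ be
the number field generated by the numbers $\tau$ for all $y\in Y$. It has
an unramified place above $\ell$, so
$\mathbb K\cap\Q(e^{2\pi\ii/\ell^2})=\Q$. By Chebotarev's theorem,
$\mathbb K$ has infinitely many primes of degree one with norm
$N\equiv2\bmod\ell^2$. Modulo all but finitely many of them, each
$y\in Y$ gives a resonance. Since $w_j/w_0=y_j$, its step is
\[
S_y=\sum_{k=1}^{N-1}\bigl(c(k/N)^2-1\bigr)\prod_{j=1}^{n-2}c(ky_j/N),
\]
where the $y_j$ are read modulo $N$. Apply \eqref{three} to each triple
$(U_i,V_i,W_i)$, and then \eqref{csc}. We obtain
\[
\sum_{y\in Y}S_y=(-1)^h\,\frac{N^2-1}3.
\]
As $N^2-1\equiv3\bmod\ell^2$, this integer is prime to $\ell$, also for
$\ell=3$. Hence one of the $S_y$ is prime to $\ell$.
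\end{proof}

\begin{cor}\label{gcd}
There are $r\geq2$ resonances, with distinct primes $N_i$ larger than any
given bound, whose steps are nonzero and have greatest common divisor
dividing $8$.
\end{cor}

\begin{proof}
Take two resonances whose steps have $2$-adic valuation $3$. For each odd
prime $\ell$ dividing the first step, add a resonance whose step is prime
to $\ell$.
\end{proof}

\section{The set of values.}\label{values}

We can now combine the congruences of Section~\ref{local} with the
families of Section~\ref{prog}.

\subsection{The main theorem.}

\begin{theo}\label{main}
Let $n\geq4$ be even, and let $x=f/q$ be a rational number in lowest
terms. Then $x$ is a value of $\delta(p;a_0,\dots,a_{n-1})$ if and only
if $fq$ is even and no element of $\mathcal E_n$ divides $q$ exactly. In
that case $x$ is a value for infinitely many $p$.
\end{theo}

\begin{proof}
Necessity is Proposition~\ref{nec}. Suppose that $x$ satisfies the two
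conditions.

\smallskip\noindent
\emph{i) The primes dividing $2q$.} For each odd $\ell\mid q$ there is,
by hypothesis, a lens group $G_\ell$ of $\ell$-power order such that
$u_\ell=\delta(G_\ell)/x$ lies in $\Z_\ell^\times$.

Since $v_2(x)\neq0$, we have $(1-x)^{-1}\in\Z_2$. By Lemma~\ref{poly},
the map $p\mapsto L(p,\one)/(1-x)$ sends $2\Z_2$ to itself. It is a
contraction there, being a polynomial in $p^2$ with coefficients in
$\Z_2$. Its fixed point $p_2$ is nonzero and satisfies
\[
1-L(p_2,\one)/p_2=x.
\]
Write $p_2=2^vu_2$ with $u_2\in\Z_2^\times$, and put
$G_2=\langle\one/2^v\rangle$.

Let $K$ be a sufficiently high power of $2q$. Consider any lens group $G$
whose $\ell$-primary part is $G_\ell$ for each $\ell\mid2q$, and whose
order $p$ satisfies
\begin{equation}\label{order}
p/|G_\ell|\equiv u_\ell\bmod K\Z_\ell\qquad(\ell\mid2q).
\end{equation}
Parts 1 and 4 of Lemma~\ref{cong} then give
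\begin{equation}\label{near}
\begin{aligned}
\delta(G)&\equiv x\bmod\Z_\ell\qquad(\ell\mid q,\ \ell\text{ odd}),\\
\delta(G)&\equiv x+2-2\chi(G)\bmod8\Z_2.
\end{aligned}
\end{equation}

\smallskip\noindent
\emph{ii) A value congruent to $x$ modulo $8$.} Choose resonances as in
Corollary~\ref{gcd}, with $M=N_1\cdots N_r$ prime to $2q$. Choose the
signs $\varepsilon_i$ so that $\varepsilon_1S_1>0>\varepsilon_2S_2$.

Let $Q\equiv3\bmod4$ be a large prime. By Dirichlet's theorem there is a
larger prime $Q'$ such that the integer
$MQQ'\prod_{\ell\mid2q}|G_\ell|$ satisfies \eqref{order}. By
Lemma~\ref{exist} there are lens groups $\langle b/Q\rangle$ and
$\langle b'/Q'\rangle$ with $L(b)\equiv0\bmod Q$ and
$L(b')\equiv0\bmod Q'$. Put
\[
A_0=\langle b/Q\rangle\oplus\langle b'/Q'\rangle\oplus
\bigoplus_{\ell\mid2q}G_\ell.
\]
As $K$ is prime to $M$, we can choose integers $k_i$ that satisfy
\eqref{param} and are divisible by $K$. Let $G=A_r$ be the group defined
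by \eqref{tower}. Each $t_i^n+1$ is congruent to $1$ modulo $K$, so $G$
satisfies \eqref{order}, and hence \eqref{near}.

Changing the sign of one coordinate of $b$ preserves $L(b)$ and the
orders of all these groups. It reverses $\chi(G)$, because
$Q\equiv3\bmod4$. We may therefore assume that $\chi(G)=1$.

Now let $\ell\nmid2q$. The $\ell$-primary part of $G$ is trivial, or a
subgroup of some $C(t_i)$, or one of $\langle b/Q\rangle$,
$\langle b'/Q'\rangle$ and the $B_i$. By \eqref{zero} and
Lemma~\ref{cong}.2, its Dedekind sum is an integer. So
$\delta(G)\in\Z_\ell$ by Lemma~\ref{cong}.1. Together with \eqref{near},
this proves that
\[
\delta(G)-x\in8\Z.
\]

\smallskip\noindent
\emph{iii) Adjusting the integer part.} Replace each $k_i$ by
$k_i+\varepsilon_iN_id_i$, where $d_i\geq0$ is an integer. Condition
\eqref{param} still holds. By Theorem~\ref{add}, $\delta(A_r)$ changes by
$\sum_id_i\varepsilon_iS_i$.

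The integers $\varepsilon_iS_i$ include a positive one and a negative
one, so the monoid they generate is a group. By Corollary~\ref{gcd} this
group contains $8\Z$. We can thus choose the $d_i$ so that
$\delta(A_r)=x$. Adding any positive multiple of
$(|S_2|,|S_1|,0,\dots,0)$ to $(d_i)$ keeps this value, and makes $|A_r|$
arbitrarily large.
\end{proof}

\begin{cor}
Let $h\geq2$. Let $f/q$ be a reduced fraction such that $fq$ is even and
$q$ has no odd prime factor at most $2h+1$. Then $f/q$ is the signature
eta invariant of infinitely many round lens spaces of dimension $4h-1$,
with fundamental groups of distinct orders. In particular, the eta
invariants of the lens spaces of this dimension are dense in $\R$.
\end{cor}

\begin{proof}
By Proposition~\ref{exc}.1, Theorem~\ref{main} applies to both $f/q$ and
$-f/q$. The fractions $f/2^j$ with $f$ odd and $j\geq1$ are already
dense.
\end{proof}

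\subsection{Numerical examples.}

For $n=4$, Proposition~\ref{exc} gives $\mathcal E_4=\{3,9,5\}$. A
rational number $x$ is therefore the eta invariant of a $7$-dimensional
lens space exactly when
\[
v_2(x)\neq0,\qquad v_3(x)\notin\{-1,-2\},\qquad v_5(x)\neq-1.
\]
The smallest permitted powers of $2$, $3$ and $5$ in a denominator occur
in
\[
\delta(4;\one)=\frac12,\qquad\delta(3;\one)=\frac2{27},\qquad
\delta(5;\one)=\frac{36}{25}.
\]

For $n=6$, part~3 of Proposition~\ref{exc} applies to $\ell=3$ and
$\ell=7$, and part~4 applies to $\ell=5$. The conditions in dimension
$11$ are thus
\[
v_2(x)\neq0,\qquad v_3(x)\notin\{-1,-2,-3\},\qquad v_7(x)\neq-1.
\]

\smallskip\noindent
Remark: For $n=2$ the polynomial $L=(b_0^2+b_1^2)/3$ is reducible over
$\C$, and it has no nontrivial zero modulo a prime $N>3$ with
$N\equiv3\bmod4$. Lemma~\ref{exist} then fails. This is where the
argument departs from the classical case, in which the numerator obeys
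Girstmair's further conditions modulo $4$ and $8$. For $n=4$, by
contrast, $L(1,1,1,2)=56/45$ vanishes modulo $7$, and
$\delta(7;1,1,1,2)=2$ is a nonzero integer value.

\end{document}
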